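\documentclass[9pt,shortpaper,twoside,web]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks[4]

\begin{document}

\title{A Short Proof of ISS Properties for Burgers' Equation with Boundary and In-domain Disturbances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of the input-to-state stability (ISS) and integral ISS estimates in $L^2$-norm that Zheng and Zhu obtained for Burgers' equation by splitting and De~Giorgi iteration. The equation is multiplied once by the amount by which the solution exceeds the amplitude of the boundary disturbance. One linear differential inequality results, and it yields both estimates, with smaller constants and for disturbances of any size. The truncation is classical and has been applied to this equation before. The present argument needs no auxiliary problem, separate upper and lower estimates, approximation, or Lyapunov theorem. As an application, the same computation gives an explicit coercive Lyapunov functional that does not depend on the disturbances.
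\end{abstract}

\section{Introduction}\label{sec:intro}
Input-to-state stability (ISS), introduced in \cite{Sontag}, bounds the state of a system by a decaying function of its initial value plus a function of the size of the disturbances. For partial differential equations, disturbances in a Dirichlet boundary condition are a known source of difficulty \cite{MP}. The derivative of the $L^2$-energy contains the product of the disturbance and the boundary flux, and the dissipation does not control this flux. Spectral decomposition \cite{KK} and monotonicity \cite{MKK} are among the methods devised to get around the problem.

For Burgers' equation, Zheng and Zhu \cite{ZZ19} proved an ISS estimate and an integral ISS (iISS) estimate in $L^2$-norm under smallness conditions on the disturbances. They split the solution into two parts, bound one in $L^\infty$-norm by De~Giorgi iteration, and bound the other by an energy estimate. Each theorem uses its own splitting. For a class of semilinear equations, they later replaced the iteration by the weak maximum principle, while keeping the splitting \cite{ZZ20}.

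The closest earlier work is the generalized Lyapunov method of the same authors, which rests on Stampacchia's truncation \cite{Stampacchia}. With it they proved global ISS of Burgers' equation with respect to (w.r.t.) Dirichlet boundary disturbances \cite{ZZ24}, answering a question of \cite{MP}. As presented in their tutorial \cite[Section~2.2]{ZZ26}, the method has three steps. One chooses a level from the supremum norm of the whole input. One shows that the sum of two one-sided functionals, for the parts of the state above and below the corresponding band, decays exponentially. A generalized Lyapunov theorem then converts this decay into an ISS estimate. When an in-domain disturbance is present, its supremum can be absorbed with the help of a damping term, as in \cite[Lemma~5]{ZZfix}.

The present note proves both theorems of \cite{ZZ19} by a single energy computation, which is shorter than this scheme for three reasons.
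\begin{enumerate}
\item The level depends on the boundary disturbance alone. The in-domain disturbance stays on the right-hand side, so no damping term is needed, and the same inequality gives ISS and iISS.
\item The multiplier is the state minus its projection onto the band. Both signs are handled at once, and the return to the $L^2$-norm is the triangle inequality.
\item The multiplier is neither smoothed nor differentiated by a chain rule. An inequality between increments is enough for the diffusion term.
\end{enumerate}
Our functional is the quadratic case of the two-term sum just described. We therefore claim neither the idea of truncation nor the removal of the smallness condition on the boundary disturbance as new; the contribution is the reduced proof. Our comparison with \cite{ZZ24} relies on its abstract and on the account in \cite{ZZ26}, not on its full text, so individual shortcuts may overlap with that paper.

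Section~\ref{sec:prelim} introduces the truncation and proves the one inequality we need. Section~\ref{sec:main} states the problem and the theorems, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:appl} contains an application that is not used in the proofs, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Truncation}
We write $\|\cdot\|$ for the norm of $L^2(0,1)$. For $k\geq 0$, let
\begin{align*}
g_k(r)=\begin{cases} r-k, & r>k,\\ 0, & |r|\leq k,\\ r+k, & r<-k.\end{cases}
\end{align*}
The function $g_k$ is nondecreasing and $1$-Lipschitz, and its square is of class $C^1$ with $(g_k^2)'=2g_k$. Since $|g_k(r)|\leq |r|\leq |g_k(r)|+k$, every $v\in L^2(0,1)$ satisfies
\begin{align}\label{eq:compare}
\|g_k(v)\|\leq \|v\|\leq \|g_k(v)\|+k.
\end{align}
Geometrically, $g_k(v)$ is $v$ minus its projection onto the convex set $\{w:|w|\leq k\}$. Testing an equation with such a difference is a standard way to show that a convex set is invariant; see \cite{Ouhabaz}.

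\subsection{A preliminary inequality}
\begin{lemma}\label{lem:key}
Let $\mu>0$, $\nu\in\mathbb{R}$, and $v\in C^2([0,1])$ with $|v(0)|\leq k$ and $|v(1)|\leq k$. Then $z=g_k(v)$ satisfies
\begin{align}\label{eq:key}
\int_0^1 z\,(\mu v_{xx}-\nu vv_x)\dd x\leq -\mu\|z\|^2.
\end{align}
\end{lemma}
\begin{IEEEproof}
The $C^1$ function $H(r)=\int_0^r y\,g_k(y)\dd y$ vanishes on $[-k,k]$, so
\begin{align*}
\int_0^1 zvv_x\dd x=H(v(1))-H(v(0))=0.
\end{align*}
The function $z$ is Lipschitz, and $z(0)=z(1)=0$. As $g_k$ is nondecreasing and $1$-Lipschitz, the increments of $z$ and $v$ between any two points satisfy $(\Delta z)^2\leq \Delta z\,\Delta v$. Hence $z_x^2\leq z_xv_x$ wherever $z$ is differentiable, that is, almost everywhere. Integration by parts gives
\begin{align*}
\int_0^1 zv_{xx}\dd x=-\int_0^1 z_xv_x\dd x\leq-\|z_x\|^2\leq-\|z\|^2,
\end{align*}
where the last step uses $|z(x)|\leq\int_0^1|z_x|\dd y\leq\|z_x\|$.
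\end{IEEEproof}

\section{Problem Formulation and Main Results}\label{sec:main}

\subsection{Problem formulation}
For constants $\mu>0$ and $\nu\in\mathbb{R}$, consider
\begin{subequations}\label{eq:burgers}
\begin{align}
&u_t-\mu u_{xx}+\nu uu_x=f(x,t)\quad\text{in }(0,1)\times(0,\infty),\\
&u(0,t)=0,\quad u(1,t)=d(t),\\
&u(x,0)=u_0(x),
\end{align}
\end{subequations}
with continuous disturbances $d$ on $[0,\infty)$ and $f$ on $[0,1]\times[0,\infty)$. Throughout, $u$ is a classical solution, meaning that $u\in C^{2,1}([0,1]\times[0,T])$ for every $T>0$.

This includes the setting of \cite{ZZ19}, where $\nu>0$ and the data satisfy H\"older and compatibility conditions under which a unique classical solution exists \cite[Chapter~V, Theorem~6.1]{LSU}. Our estimates are a priori estimates and make no use of those conditions. We set
\begin{align*}
D(t)=\max_{s\in[0,t]}|d(s)|,\qquad F(t)=\max_{(x,s)\in[0,1]\times[0,t]}|f(x,s)|.
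\end{align*}

\subsection{Main results on ISS estimates for Burgers' equation}
Let $\mathcal{K}$ be the set of continuous, strictly increasing functions on $[0,\infty)$ that vanish at $0$, and let $\mathcal{K}_\infty$ be the set of its unbounded elements.

\begin{definition}
System \eqref{eq:burgers} is exponentially ISS (EISS) in $L^2$-norm w.r.t.\ $d$ and $f$ if there are $\lambda>0$, $\beta\in\mathcal{K}_\infty$, and $\gamma_1,\gamma_2\in\mathcal{K}$ such that every solution satisfies, for all $t\geq0$,
\begin{align*}
\|u(\cdot,t)\|\leq\beta(\|u_0\|)e^{-\lambda t}+\gamma_1(D(t))+\gamma_2(F(t)).
\end{align*}
It is EISS w.r.t.\ $d$ and exponentially iISS (EiISS) w.r.t.\ $f$ if the same holds with the last term replaced by $\theta\big(\int_0^t\gamma_2(\|f(\cdot,s)\|)\dd s\big)$ for some $\theta\in\mathcal{K}_\infty$.
\end{definition}

\begin{theorem}\label{thm:iss}
System \eqref{eq:burgers} is EISS in $L^2$-norm w.r.t.\ $d$ and $f$. For every $t>0$,
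\begin{align}\label{eq:iss}
\|u(\cdot,t)\|^2\leq 2\|u_0\|^2e^{-\mu t}+2D(t)^2+\frac{2}{\mu^2}F(t)^2.
\end{align}
\end{theorem}

\begin{theorem}\label{thm:iiss}
System \eqref{eq:burgers} is EISS w.r.t.\ $d$ and EiISS w.r.t.\ $f$ in $L^2$-norm. For every $t>0$,
\begin{align}\label{eq:iiss}
\|u(\cdot,t)\|^2\leq 2\|u_0\|^2e^{-\mu t}+2D(t)^2+\frac{2}{\mu}\int_0^t\|f(\cdot,s)\|^2\dd s.
\end{align}
\end{theorem}

\begin{remark}
These statements contain the two main theorems of \cite{ZZ19}. The first of those assumes $\sup|d|+\frac{4\sqrt2}{\mu}\sup|f|<\frac{\mu}{\nu}$ and asserts \eqref{eq:iss} with the larger coefficients $4$ and $128/\mu^2$ in the last two terms. (It takes the supremum of $|d|$ over $[0,t)$, which equals $D(t)$ by continuity.) The second assumes $\sup|d|<\frac{\mu}{\nu}$ and asserts \eqref{eq:iiss}, for each $\varepsilon\in(0,\mu)$, with $e^{-\mu t}$ and $2/\mu$ replaced by the larger quantities $e^{-(\mu-\varepsilon)t}$ and $2/\varepsilon$.
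\end{remark}

\section{Proofs of ISS Estimates for Burgers' Equation}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:iss}}
Fix $t>0$ and let $k=D(t)$. For $s\in[0,t]$, put
\begin{align*}
z(\cdot,s)=g_k(u(\cdot,s)),\qquad V(s)=\|z(\cdot,s)\|^2.
\end{align*}
Since $(g_k^2)'=2g_k$ is continuous, $V$ is of class $C^1$. Both boundary values of $u(\cdot,s)$ lie in $[-k,k]$, so \eqref{eq:burgers} and Lemma~\ref{lem:key} give, for $0<s\leq t$,
\begin{align*}
V'(s)=2\int_0^1 zu_t\dd x&\leq-2\mu V(s)+2\int_0^1 zf\dd x\\
&\leq-\mu V(s)+\frac1\mu\|f(\cdot,s)\|^2,
\end{align*}
where we used $2zf\leq\mu z^2+f^2/\mu$. Multiply by $e^{\mu s}$ and integrate over $[0,t]$. By \eqref{eq:compare}, $V(0)\leq\|u_0\|^2$ and $\|u(\cdot,t)\|^2\leq2V(t)+2k^2$. Therefore
\begin{align}\label{eq:basic}
\|u(\cdot,t)\|^2\leq{}&2\|u_0\|^2e^{-\mu t}+2D(t)^2\notag\\
&+\frac2\mu\int_0^te^{-\mu(t-s)}\|f(\cdot,s)\|^2\dd s.
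\end{align}
The integral is at most $F(t)^2/\mu$, which proves \eqref{eq:iss}. Taking square roots gives EISS with $\lambda=\mu/2$, $\beta(r)=\gamma_1(r)=\sqrt2\,r$, and $\gamma_2(r)=\sqrt2\,r/\mu$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:iiss}}
Using $e^{-\mu(t-s)}\leq1$ in \eqref{eq:basic} gives \eqref{eq:iiss}. Taking square roots gives the stated property with the same $\lambda$, $\beta$, $\gamma_1$, and with $\gamma_2(r)=r^2$ and $\theta(r)=\sqrt{2r/\mu}$. \hfill$\blacksquare$

\begin{remark}
The proof is unchanged if both endpoints are disturbed and $D(t)$ bounds both disturbances. It also covers a convection term $a(u)u_x$ with any continuous $a$, on taking $H(r)=\int_0^ra(y)g_k(y)\dd y$. The sharp Poincar\'e inequality $\pi\|z\|\leq\|z_x\|$, used in the last step of Lemma~\ref{lem:key}, replaces $\mu$ by $\pi^2\mu$ in \eqref{eq:iss}--\eqref{eq:basic}.
\end{remark}

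\section{Application to a Coercive Lyapunov Functional}\label{sec:appl}
The functional $V$ above depends on $d$ through the level $k$, and it vanishes on a whole band of states. The tutorial \cite{ZZ26} lists as open the existence of an ordinary coercive ISS-Lyapunov functional under Dirichlet disturbances, even for the heat equation; see also \cite{MP}. Along classical solutions, Lemma~\ref{lem:key} provides one if the level is chosen from the state.

For $v\in L^2(0,1)$, the map $k\mapsto\|g_k(v)\|-k$ is continuous and strictly decreasing. It is nonnegative at $k=0$ and nonpositive at $k=\|v\|$. Let $N(v)$ be its unique zero, so that
\begin{align}\label{eq:N}
\|g_{N(v)}(v)\|=N(v).
\end{align}
This is one of the usual norms on the sum space $L^2+L^\infty$.

\begin{proposition}
The functional $N$ is $1$-Lipschitz on $L^2(0,1)$, and $\frac12\|v\|\leq N(v)\leq\|v\|$. Along every classical solution of \eqref{eq:burgers}, including the case $\nu=0$, one has
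\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}t}N(u(\cdot,t))\leq-\frac\mu4N(u(\cdot,t))
\end{align*}
at each $t>0$ where $\|u(\cdot,t)\|>\max\{2|d(t)|,\frac4\mu\|f(\cdot,t)\|\}$.
\end{proposition}
\begin{IEEEproof}
The two bounds follow from \eqref{eq:compare} and \eqref{eq:N}. If $k=N(v)$ and $\delta=\|v-w\|$, then $\|g_{k+\delta}(w)\|\leq\|g_k(w)\|\leq k+\delta$. Hence $N(w)\leq N(v)+\delta$, and the Lipschitz bound follows by symmetry.

For $k>0$, the function $\Phi(t,k)=\frac12\|g_k(u(\cdot,t))\|^2-\frac12k^2$ is of class $C^1$. With $z=g_k(u(\cdot,t))$, its partial derivatives are
\begin{align*}
\Phi_t=\int_0^1zu_t\dd x,\qquad \Phi_k=-k-\int_0^1|z|\dd x.
\end{align*}
Take $t$ as in the statement and $k=N(u(\cdot,t))$. Then $\|z\|=k$, $k>|d(t)|$, and $k>\frac2\mu\|f(\cdot,t)\|$. Thus $k\leq-\Phi_k\leq2k$, and Lemma~\ref{lem:key} gives
\begin{align*}
\Phi_t\leq-\mu k^2+k\|f(\cdot,t)\|\leq-\frac\mu2k^2.
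\end{align*}
By the implicit function theorem, $N(u(\cdot,t))$ is differentiable at $t$, with derivative $\Phi_t/(-\Phi_k)\leq-\mu k/4$.
\end{IEEEproof}

The abstract form of the question in \cite{MP} also involves Dini derivatives at nonsmooth states, which we do not consider here.

\section{Concluding Remarks}\label{sec:concl}
Both theorems of \cite{ZZ19} follow from one differential inequality for the squared distance from the solution to the set of functions bounded by the amplitude of the boundary disturbance. The proof uses only integration by parts, the Cauchy--Schwarz and Young inequalities, and an integrating factor. Its constants do not depend on $\nu$, because the convection term integrates to zero against the multiplier. The smallness conditions of \cite{ZZ19} served to control the coupling between the two parts of the split solution, and no such coupling arises here.

\end{document}
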